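\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}

\title{Dense minors of graphs with arbitrary independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every graph with fractional chromatic number greater than $t-1$ has a $t$-vertex minor with
$$(0.65-o(1))\binom{t}{2}$$
edges, and that the same holds for graphs with chromatic number $t$ and $O(t)$ vertices. For $n$-vertex graphs with independence number $\alpha$ and $t=\lceil n/\alpha\rceil$, we obtain the constant $3/4$.
\end{abstract}
\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. Hadwiger~\cite{Had} conjectured that every graph $G$ with $\chi(G)\geq t$ has a $K_t$ minor. This was recently disproved by OpenAI~\cite{OAI}, using graphs with independence number two. On the other hand, Norin and Steiner~\cite{NSt} proved that such a graph always has a complete minor of order linear in $t$. (See~\cite{PW} for an account of these developments.)

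Norin and Seymour~\cite{NS} proposed to keep the order of the minor equal to $t$ and to give up some of its edges. Let $g(t)$ be the largest number such that every graph with $\chi(G)\geq t$ has a $t$-vertex minor with $g(t)$ edges. They observed that a theorem of Mader gives $g(t)\geq\frac14\binom t2$, and named $9/10$ as a challenging target. They also proved that an $n$-vertex graph with independence number two has a minor on $\lceil n/2\rceil$ vertices with edge density $0.98688-o(1)$.

Hendrey, Norin, Steiner and Turcotte~\cite{HNST} improved $1/4$ to $\sqrt2-1-o(1)$. Their proof uses only the average degree, and they showed that no such proof can give more than $3/4$. The classical results that do use independent sets concern complete minors of half the desired order. Duchet and Meyniel~\cite{DM} found one of order at least $|V(G)|/(2\alpha(G))$, where $\alpha(G)$ is the independence number. Reed and Seymour~\cite{RS} found one of order at least $\chi_f(G)/2$, where $\chi_f(G)$ is the fractional chromatic number. A complete minor of order $t/2$ again accounts for only a quarter of the $\binom t2$ possible edges.

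\vskip 5pt

We show that the hypotheses of these two classical theorems force much denser minors of the full order. Our main result places no restriction on the size or the independence number of the graph.

\begin{thm}\label{t:frac}
Let $t\geq1$ be an integer, and let $G$ be a graph with $\chi_f(G)>t-1$. Then $G$ has a minor with $t$ vertices and at least $\frac{13}{40}t^2-2t$ edges.
\end{thm}

From this we deduce the same density for the ordinary chromatic number, provided that the number of vertices is linear in $t$.

\begin{thm}\label{t:chi}
For all $D\geq1$ and $\varepsilon>0$ the following holds for sufficiently large $t$. Every graph $G$ with $\chi(G)=t$ and $|V(G)|\leq Dt$ has a minor with $t$ vertices and at least $\left(\frac{13}{20}-\varepsilon\right)\binom t2$ edges.
\end{thm}

As $|V(G)|\leq\alpha(G)\chi(G)$, Theorem~\ref{t:chi} applies to graphs with any fixed independence number, and the density does not depend on that number.

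Finally, in the setting of~\cite{DM} and~\cite{NS}, where the order of the minor is determined by $|V(G)|/\alpha(G)$, we obtain a better constant. It follows from a version of Tur\'an's theorem for minors of every order.

\begin{thm}\label{t:alpha}
Let $G$ be an $n$-vertex graph, and let $\rho\geq0$ be a real number with $n\geq\rho\,\alpha(G)$. Then for every integer $m$ with $0\leq m\leq n$, $G$ has a minor with $m$ vertices and at least
\begin{equation}\label{e:turan}
\frac{m(\rho-3)}{2}-\frac{\rho^2}{8}
\end{equation}
edges. In particular, if $n\geq 1$ and $t=\lceil n/\alpha(G)\rceil$, then $G$ has a minor with $t$ vertices and at least $\frac38t^2-2t$ edges.
\end{thm}

When $\rho$ is an even integer and $m\equiv\rho/2\pmod\rho$, disjoint copies of $K_\rho$ show that \eqref{e:turan} cannot be increased by more than $m$.

These results fall short of the problem in~\cite{NS} in two respects. We do not reach the density $9/10$, and we do not improve the bound on $g(t)$ itself, because our passage from $\chi_f$ to $\chi$ needs $|V(G)|=O(t)$.

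\section{Proof of Theorem~\ref{t:frac}}

Here is the plan. Let $t=2s+1$, and weight the vertices so as to certify that $\chi_f(G)>2s$. Following Reed and Seymour~\cite{RS}, we remove connected sets from $G$ one at a time, paying for each with an independent subset. We keep track of at most $s$ connected sets adjacent to the current component.

Two ingredients are added to their argument. First, whenever we start a new set, we make a profit of at least the largest remaining weight. Second, when all $s$ sets are present, we can remove a further set adjacent to all of them, at a loss of at most the largest remaining weight. The total loss must exceed the total profit, and so steps of the second kind outnumber those of the first in a suitable initial part of the process. The sets removed at $t$ well-chosen steps give the minor.

\vskip 10pt

We begin with some definitions. A set $X\subseteq V(G)$ is \emph{connected} if it is non-empty and $G[X]$ is connected. Two sets \emph{touch} if some edge has an end in each, and $N(X)$ denotes the set of vertices outside $X$ with a neighbour in $X$.

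A minor of $G$ with fewer than $|V(G)|$ vertices can be enlarged by one vertex without losing edges, either by adding an unused vertex or by splitting a branch set into two connected sets. It therefore always suffices to find a minor with \emph{at most} $t$ vertices and the required number of edges.

Fix a function $w:V(G)\to(0,\infty)$. For $U\subseteq V(G)$, let $w(U)$ be the total weight of $U$, and let $\alpha_w(U)$ be the maximum weight of an independent subset of $U$. For a connected set $C$, let $\theta(C)=\max_{v\in C}w(v)$.

Adapting the terminology of~\cite{RS}, an \emph{egg} in $C$ is a pair $(X,Y)$, where $X\subseteq C$ is connected and $Y\subseteq X$ is independent. Its \emph{surplus} is $2w(Y)-w(X)$, which we allow to be negative. The egg \emph{extends} a set $N\subseteq C$ if $X\cap N\neq\emptyset$ and $Y\cap N=\emptyset$. We say that $N$ is \emph{closed in $C$} if every egg in $C$ extending $N$ has negative surplus.

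\begin{lem}\label{l:profit}
Let $C$ be connected. Then there is an egg $(X,Y)$ in $C$ with surplus at least $\theta(C)$, such that $X$ meets every non-empty set that is closed in $C$.
\end{lem}

\begin{proof}
Choose an egg $(X,Y)$ in $C$ with maximum surplus $\sigma$. The eggs $(\{v\},\{v\})$ show that $\sigma\geq\theta(C)$.

Suppose that $N$ is non-empty, closed and disjoint from $X$. Take a shortest path of $G[C]$ from $N$ to $X$, and delete its last vertex. We obtain an induced path $p_1\dots p_\ell$ outside $X$, in which only $p_1$ belongs to $N$ and only $p_\ell$ has a neighbour in $X$. Let $P$ be its vertex set, and let $P_1$ and $P_2$ consist of its vertices with odd and even index, respectively.

If $\ell$ is odd, then $(X\cup P,Y\cup P_2)$ is an egg extending $N$, and so $\sigma+w(P_2)-w(P_1)<0$. Thus $(P,P_1)$ has surplus greater than $\sigma$. If $\ell$ is even, then $(P,P_2)$ is an egg extending $N$, and so $w(P_2)<w(P_1)$. Thus $(X\cup P,Y\cup P_1)$ is an egg with surplus greater than $\sigma$. Both cases contradict the choice of $(X,Y)$.
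\end{proof}

The parity argument in the next proof is due to Reed and Seymour~\cite{RS}.

\begin{lem}\label{l:loss}
Let $C$ be connected, let $s\geq1$, and let $N_1,\dots,N_s$ be non-empty and closed in $C$. Then there is an egg $(X,Y)$ in $C$ with surplus at least $-\theta(C)$, which extends one of $N_1,\dots,N_s$, and such that $X$ meets all of them.
\end{lem}

\begin{proof}
Let $X\subseteq C$ be a minimal connected set meeting $N_1,\dots,N_s$. Call $v\in X$ \emph{private} if $X\cap N_i=\{v\}$ for some $i$. By minimality, every vertex of $G[X]$ that is not a cutvertex is private.

No induced path of $G[X]$ with an even number of vertices has two private ends. Indeed, one of the two colour classes of such a path has at least half of its weight, and this class misses one of the ends. That gives an egg with non-negative surplus extending some $N_i$.

Suppose that $G[X]$ has an induced odd cycle $Z$. For each $z\in V(Z)$ we define an induced path $P_z$ from $z$ to a private vertex. If $z$ is not a cutvertex of $G[X]$, let $P_z$ consist of $z$ alone. Otherwise, choose a component of $G[X]\setminus z$ disjoint from $Z$. A vertex of this component at maximum distance from $z$ is not a cutvertex of $G[X]$, and we let $P_z$ be a shortest path from $z$ to it. The paths $P_z$ are pairwise disjoint, and all edges between different paths belong to $Z$.

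If $Z$ is a triangle, then two of these paths have lengths of the same parity, and we join them by an edge of $Z$. Otherwise, we take non-adjacent $z,z'\in V(Z)$ and join $P_z$ to $P_{z'}$ along whichever arc of $Z$ has the appropriate parity. Either way we obtain an induced path with private ends and an even number of vertices, a contradiction.

So $G[X]$ is bipartite. Choose a private vertex $v$, and an independent set $Y\subseteq X-\{v\}$ with at least half the weight of $X-\{v\}$. Then $(X,Y)$ is as required.
\end{proof}

Next we describe the process. Let $s\geq1$ be an integer, and suppose that $G$ is connected and
\begin{equation}\label{e:weights}
w(V(G))>2s\,\alpha_w(V(G)).
\end{equation}
We construct a rooted tree. Each node $x$ carries a connected set $C_x$ and a family $\mc F_x$ of at most $s$ pairwise disjoint connected subsets of $V(G)-C_x$, each touching $C_x$. The root carries $V(G)$ and the empty family. At a node $x$ we choose an egg $(X_x,Y_x)$ in $C_x$ and modify $\mc F_x$, as follows.
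\begin{itemize}
\item[(a)] If $N(F)\cap C_x$ is not closed in $C_x$ for some $F\in\mc F_x$, choose an egg with non-negative surplus extending it, and replace $F$ by $F\cup X_x$.
\item[(b)] If all these sets are closed and $|\mc F_x|<s$, choose the egg by Lemma~\ref{l:profit}, and add $X_x$ to the family. We call $x$ a \emph{founder}.
\item[(c)] If all these sets are closed and $|\mc F_x|=s$, apply Lemma~\ref{l:loss} to them. The resulting egg extends $N(F)\cap C_x$ for some $F\in\mc F_x$, and we replace $F$ by $F\cup X_x$. We call $x$ a \emph{mark}.
\end{itemize}
Let $\mc F'_x$ be the modified family. For each component of $G[C_x-X_x]$ we give $x$ a child, carrying the vertex set of this component and the members of $\mc F'_x$ that touch it. The sets $X_x$ partition $V(G)$, and the root is a founder.

Every member of $\mc F_x$ is a union of sets $X_y$, where the nodes $y$ are proper ancestors of $x$ and exactly one of them is a founder. Let $A(x)$ be the set of these founders, one for each member. Thus $|A(x)|\leq s$, with equality if $x$ is a mark. Moreover,
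\begin{equation}\label{e:A}
\text{if $y$ is an ancestor of $x$, every node of $A(x)-A(y)$ lies on the path from $y$ to $x$.}
\end{equation}

\begin{lem}\label{l:minor}
Let $S$ be a set of founders and marks. Then $G$ has a minor with $|S|$ vertices and at least $\sum_{x\in S}|A(x)\cap S|$ edges.
\end{lem}

\begin{proof}
Let $y$ be a node that is not a founder, and let $F\in\mc F_y$ be the set enlarged at $y$. Choose a proper ancestor $\pi(y)$ of $y$ such that $X_{\pi(y)}$ is contained in $F$ and touches $X_y$. For every node $y$, the sequence $y,\pi(y),\pi(\pi(y)),\dots$ ends at a founder. Assign $y$ to the first term of this sequence that belongs to $S$, if there is one. For $x\in S$, let the branch set of $x$ be the union of the sets $X_y$ with $y$ assigned to $x$. These branch sets are connected and pairwise disjoint.

Let $x\in S$ and $a\in A(x)\cap S$. By (b) and (c), $X_x$ touches every member of $\mc F_x$. So it touches $X_y$ for some proper ancestor $y$ of $x$ whose sequence ends at $a$. The node $y$ is assigned to a proper ancestor of $x$ in $S$, whose sequence also ends at $a$. Hence, in the minor, $x$ has at least $|A(x)\cap S|$ neighbours among its proper ancestors.
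\end{proof}

From now on we say that a set $T$ of founders and marks is \emph{initial} if it contains every founder or mark that is an ancestor of one of its elements.

\begin{lem}\label{l:count}
Some initial set contains more marks than founders.
\end{lem}

\begin{proof}
For $C\subseteq V(G)$ and a family $\mc F$ of at most $s$ sets disjoint from $C$, define
$$\Phi(C,\mc F)=w(C)-2\sum_{F\in\mc F}\alpha_w(C-N(F))-2(s-|\mc F|)\,\alpha_w(C).$$
Let $x$ be a node, and let $\sigma_x$ be the surplus of its egg. Let $F$ be the set enlarged at $x$, taking $F=\emptyset$ if $x$ is a founder. The independent set $Y_x$ is contained in $C_x-N(F)$ and has no neighbour in $(C_x-X_x)-N(F\cup X_x)$, and so
$$\alpha_w\big((C_x-X_x)-N(F\cup X_x)\big)\leq\alpha_w(C_x-N(F))-w(Y_x).$$
The other terms involving $\alpha_w$ cannot increase when $X_x$ is removed. Since $w$ and $\alpha_w$ are additive over components, it follows that
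$$\Phi(C_x,\mc F_x)+\sigma_x\leq\Phi(C_x-X_x,\mc F'_x)=\sum_{y\text{ a child of }x}\Phi(C_y,\mc F_y).$$
Summing over all nodes and using \eqref{e:weights}, we obtain $\sum_x\sigma_x\leq-\Phi(V(G),\emptyset)<0$. By (a)--(c),
$$\sum_{x\text{ a mark}}\theta(C_x)>\sum_{x\text{ a founder}}\theta(C_x).$$
Writing $\theta(C_x)$ as the integral over $\lambda>0$ of the indicator of $\theta(C_x)>\lambda$, we find a value of $\lambda$ for which more marks than founders satisfy $\theta(C_x)>\lambda$. These marks and founders form an initial set, because $\theta(C_x)$ does not increase from a node to its children.
\end{proof}

It remains to choose the set $S$ in Lemma~\ref{l:minor}.

\begin{proof}[Proof of Theorem~\ref{t:frac}]
The theorem is trivial for $t\leq2$. We show that for odd $t=2s+1\geq3$ there is a $t$-vertex minor with at least $\frac{13}{40}t^2-\frac t2$ edges. The even case follows by applying this to $t-1$.

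By linear programming duality, there are non-negative weights satisfying \eqref{e:weights}. After deleting the vertices of weight zero and passing to a suitable component, we may assume that $w$ is positive and $G$ is connected. Run the process above, and let $T$ be a minimal initial set with more marks than founders. We regard $T$ as a rooted tree under the ancestor relation, and write $T_x$ for the set consisting of $x$ and its descendants in $T$. Since $T-T_x$ is initial, the minimality of $T$ implies that every $T_x$ has more marks than founders.

Let $d(x)=s-|A(x)|$, so that $d(x)=0$ for every mark. Each $T_x$ contains a mark, and so by \eqref{e:A} it contains at least $d(x)$ founders. Applied to the root, this gives $|T|\geq2s+1=t$.

Let $z\in T$, and let $U\subseteq T_z$ be closed under taking ancestors in $T_z$. We claim that if $U$ contains $k$ founders, then
\begin{equation}\label{e:deficit}
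\sum_{x\in U}d(x)\leq\frac{k(|T_z|-k)}{2}\leq\frac{|T_z|^2}{8}.
\end{equation}
Let $T_z$ have $f$ founders, so that $2f+1\leq|T_z|$. List the founders of $U$ with ancestors before descendants. If $x$ is the $i$th of them, then its $i-1$ predecessors are not in $T_x$, and so $d(x)\leq f-i+1$. The sum of these bounds is $k(2f+1-k)/2$, which proves \eqref{e:deficit}.

Choose $x\in T$ with $|A(x)|+|T_x|\geq t$, and subject to this with $|T_x|$ minimum. Let $B=A(x)\cup\{x\}$, so that $|B|\leq s+1<t$. Of any two nodes of $B$, one is an ancestor of the other, and by \eqref{e:A} the earlier node $y$ and the later node $z$ satisfy $y\in A(z)$. Let $c_1,c_2,\dots$ be the children of $x$ in $T$, numbered so that the sizes $n_i=|T_{c_i}|$ are non-increasing. Then
$$A(c_i)\subseteq B,\qquad |A(c_i)|+n_i<t,\qquad |B|+n_1+n_2+\dots\geq t.$$
Let $q$ be minimum with $|B|+n_1+\dots+n_q\geq t$. We define a set $S=B'\cup R$ of exactly $t$ nodes, as follows.
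\begin{itemize}
\item If $q=1$, let $R=T_{c_1}$, and choose $B'$ with $A(c_1)\subseteq B'\subseteq B$ and $|B'|=t-n_1$.
\item If $q\geq2$, let $B'=B$. Let $R$ consist of $T_{c_1},\dots,T_{c_{q-1}}$ and a subset $U$ of $T_{c_q}$ of the required size, closed under taking ancestors in $T_{c_q}$.
\end{itemize}
In both cases $A(z)\subseteq S$ for every $z\in R$, by \eqref{e:A}.

Let $m=|R|$ and $\Delta=\sum_{z\in R}d(z)$. If $q=1$, then $\Delta\leq m^2/8$ by \eqref{e:deficit}. If $q\geq2$, let $h=n_1+\dots+n_{q-1}$, and let $k$ be the number of founders in $U$. Then $n_q\leq h$ and $h+k\leq m$, and \eqref{e:deficit} gives
$$\Delta\leq\frac{h^2}{8}+\frac{k(h-k)}{2}=\frac{(h+k)^2}{7}-\frac{(h-6k)^2}{56}\leq\frac{m^2}{7}.$$
So in either case Lemma~\ref{l:minor} provides a $t$-vertex minor with at least
$$\binom{t-m}{2}+\frac{t-1}{2}\,m-\frac{m^2}{7}=\frac{13}{40}t^2-\frac t2+\frac{5}{14}\left(m-\frac{7t}{10}\right)^2$$
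edges, as required.
\end{proof}

\section{Proof of Theorem~\ref{t:chi}}

We apply Theorem~\ref{t:frac} to a random induced subgraph of bounded size. Such a subgraph has proportionally large fractional chromatic number with probability bounded away from zero, since otherwise we could colour $G$ with fewer than $t$ colours. (Norin and Steiner~\cite{NSt} also round fractional colourings by means of hypergraph matchings.) This gives a random dense minor of bounded size. After conditioning on a few of its branch sets, two further branch sets are nearly independent; this is the correlation rounding technique of Raghavendra and Tan~\cite{RT}. Finally, we pack about $t$ sets from the conditional distribution into $G$.

\vskip 10pt

Let $x$ be a non-negative function on the edges of a hypergraph $\mc H$, in which repeated edges are allowed. The \emph{load} of a vertex, or of a pair of distinct vertices, is the total weight of the edges containing it. If every vertex has load at most one, then $x$ is a \emph{fractional matching}. We write $x(\mc C)$ for the total weight of a set $\mc C$ of edges. We use Kahn's form of the Frankl--R\"odl--Pippenger theorem, and the weak regularity lemma of Frieze and Kannan.

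\begin{thm}[\cite{Kahn}]\label{t:kahn}
For all $b\geq1$ and $\eta>0$ there exists $\delta\in(0,1]$ with the following property. Let $\mc H$ be a hypergraph with non-empty edges of size at most $b$, and let $x$ be a fractional matching of $\mc H$ in which every pair has load at most $\delta$. Then $\mc H$ has a matching of size at least $(1-\eta)x(\mc H)$.
\end{thm}

\begin{thm}[\cite{FK}]\label{t:fk}
For every $\xi>0$ there exists $r$ such that the vertex set of every graph $J$ can be partitioned into sets $\mc C_1,\dots,\mc C_r$, possibly empty, for which there are numbers $d_{ij}\in[0,1]$ satisfying
$$\Big|\,2|E(J[U])|-\sum_{i,j}d_{ij}\,|U\cap\mc C_i|\,|U\cap\mc C_j|\,\Big|\leq\xi|V(J)|^2\qquad\text{for all }U\subseteq V(J).$$
\end{thm}

We need the following standard consequence of Theorem~\ref{t:kahn}.

\begin{cor}\label{c:kahn}
For all $b\geq1$ and $\eta>0$ there exists $\delta>0$ such that, for $\mc H$ and $x$ as in Theorem~\ref{t:kahn} and every partition $\mc C_1,\dots,\mc C_r$ of the edges, some matching $U$ satisfies
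$$\sum_i\big|\,|U\cap\mc C_i|-x(\mc C_i)\big|\leq\eta\,x(\mc H)+3r/\delta.$$
\end{cor}

\begin{proof}
Take $\delta$ from Theorem~\ref{t:kahn} for $b+1$ and $\eta$. Discard the classes with $x(\mc C_i)<1/\delta$. For each other class, add $\lceil x(\mc C_i)\rceil$ new vertices. Replace each edge $e\in\mc C_i$ by the edges $e\cup\{v\}$, where $v$ ranges over these new vertices, and divide $x(e)$ equally among them. Theorem~\ref{t:kahn} applies to the result. It yields a matching $U$ of $\mc H$ with $|U|\geq(1-\eta)x(\mc H)-r/\delta$ and $|U\cap\mc C_i|\leq x(\mc C_i)+1$ for every $i$. The corollary follows.
\end{proof}

In the rest of this section, the constants implicit in $O(\eta)$ are absolute.

\begin{lem}\label{l:pack}
For all $b\geq1$ and $0<\eta<1/4$ there exist $\zeta,m_0>0$ with the following property. Let $x$ be a fractional matching whose edges are connected sets of size at most $b$ in a graph $G$. Suppose that $x$ has total weight $m\geq m_0$ and that every pair has load at most $\zeta$. Let $\gamma$ be the probability that two independent samples from the distribution $x/m$ touch. Then $G$ has a minor with at most $m$ vertices and at least $(\gamma-O(\eta))m^2/2$ edges.
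\end{lem}

\begin{proof}
Take $\delta$ from Corollary~\ref{c:kahn}, and let $K\geq1/\delta$ be a large integer depending on $b$ and $\eta$. Draw $N=\lfloor(1-\eta)Km\rfloor$ independent samples from $x/m$. Delete each sample that has a vertex lying in at least $K$ other samples, or that shares two vertices with another sample.

The number of other samples containing a given vertex is binomial with mean at most $(1-\eta)K$, and the expected number containing a given pair is at most $K\zeta$. So if $K$ is large and $\zeta$ is small enough in terms of $K$, each sample is deleted with probability at most $\eta$. Let $J$ be the graph on the surviving samples in which two are adjacent if they touch. We may fix an outcome with $2|E(J)|\geq(\gamma-2\eta)N(N-1)$.

Apply Theorem~\ref{t:fk} to $J$ with $\xi=\eta/K^2$. Giving each surviving sample weight $1/K$ defines a fractional matching in which every pair has load at most $\delta$. If $m_0$ is large, Corollary~\ref{c:kahn} therefore provides a set $U$ of pairwise disjoint samples with
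$$\sum_i\big|\,|U\cap\mc C_i|-|\mc C_i|/K\big|\leq\eta N/K+\eta^2m.$$
In particular $|U|\leq m$. Using the estimate of Theorem~\ref{t:fk} for both $U$ and $V(J)$, we obtain
$$2|E(J[U])|\geq2|E(J)|/K^2-O(\eta)m^2\geq(\gamma-O(\eta))m^2.$$
The members of $U$ are the branch sets of the required minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chi}]
Let $n=|V(G)|$, so that $t\leq n\leq Dt$. Fix a small $\eta>0$, and put $b=\lceil2D/\eta\rceil$ and $p=\eta/(2D)$. Let $M$ be an integer that is large in terms of $D$ and $\eta$, and let $t$ be large in terms of $M$. Let $R$ be a uniformly random $M$-element subset of $V(G)$. We write $\Pr_0$ for the corresponding probability.

First we bound $\chi_f(G[R])$ from below. For every value of $R$, choose an optimal fractional colouring $y_R$ of $G[R]$ by non-empty independent sets, covering each vertex with weight exactly one. Let $x=\frac nM\E[y_R]$. Then every vertex of $G$ has load one, every pair has load at most $M/n$, and the total weight is $\frac nM\E[\chi_f(G[R])]\leq n$.

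Apply Corollary~\ref{c:kahn}, classifying the independent sets by size. As $n\to\infty$ with $M$ fixed, we obtain $\frac nM\E[\chi_f(G[R])]+o(n)$ independent sets covering all but $o(n)$ vertices. Consequently
$$t\leq\frac nM\,\E[\chi_f(G[R])]+o(n).$$
Let $\tau=\lfloor(1-\eta)Mt/n\rfloor$, and note that $\tau\geq M/(2D)$. Since $\chi_f(G[R])\leq M$, the event $\chi_f(G[R])\geq\tau$ has probability at least $\eta t/n-o(1)\geq p$. From now on, $\Pr$ and $\E$ are conditional on this event.

By Theorem~\ref{t:frac}, $R$ contains $\tau$ pairwise disjoint connected sets with at least $\frac{13}{40}\tau^2-2\tau$ touching pairs. At most $M/b\leq\eta\tau$ of them have more than $b$ vertices. Keep $r=\lfloor(1-\eta)\tau\rfloor$ of the others, and list them in uniformly random order as $B_1,\dots,B_r$. This sequence is exchangeable, and any two of its terms touch with probability at least $13/20-O(\eta)$.

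Next we remove the correlation between the terms. Let $\mu$ be the distribution of a subset of $V(G)$ obtained by choosing a size uniformly from $\{1,\dots,b\}$, and then a set of that size uniformly. A given $u$-element set is contained in $R$ with probability at most $p^{-1}(M/n)^u$. Hence the law of $(B_1,\dots,B_i)$ is pointwise at most $L^i\mu^{\otimes i}$, where $L=bM^b/p$.

Let $\ell=\lfloor\sqrt M\rfloor$. Let $h_i\geq0$ be the expected relative entropy, with respect to $\mu$, of the law of $B_i$ given $B_1,\dots,B_{i-1}$. By the chain rule, $h_1+\dots+h_{2\ell}\leq2\ell\log L$. By exchangeability, $h_{i+1}-h_i$ equals the conditional mutual information
$$I(B_i;B_{i+1}\mid B_1,\dots,B_{i-1})\geq0.$$
Thus $h_{\ell+1}\leq2\log L$, and for some $i\leq\ell$ this mutual information is at most $(2\log L)/\ell\leq\eta^2$.

Fix such an $i$, and let $W=(B_1,\dots,B_{i-1})$. For a value $\beta$ of $W$, let $\nu_\beta$ be the law of $B_i$ given $W=\beta$, and let $\gamma_\beta$ be the probability that two independent samples from $\nu_\beta$ touch. Pinsker's inequality gives $\E[\gamma_W]\geq13/20-O(\eta)$.

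Let $Z_\beta$ be the union of the sets in $\beta$. A fixed $M$-element set contains $Z_\beta$ for at most $(M+1)^{b\ell}$ values of $\beta$. So the values that fail to satisfy
$$\Pr[W=\beta]\geq\eta\,(M+1)^{-b\ell}\,{\Pr}_0[Z_\beta\subseteq R]$$
have total probability at most $\eta$. Fix a value $\beta$ that satisfies this inequality and has $\gamma_\beta\geq13/20-O(\eta)$. Put $Q=(M+1)^{b\ell}/(\eta p)$. Then every event $\mc A$ depending only on $R$ satisfies
\begin{equation}\label{e:typical}
\Pr[\mc A\mid W=\beta]\leq Q\cdot{\Pr}_0[\mc A\mid Z_\beta\subseteq R].
\end{equation}

Finally we turn $\nu_\beta$ into a fractional matching. Let $x'=(r-\ell)\frac nM\nu_\beta$. Its total weight lies between $(1-O(\eta))t$ and $t$, and its edges avoid $Z_\beta$. By \eqref{e:typical}, every pair has load at most $nQ(M/n)^2$, which tends to zero as $n\to\infty$.

For $v\notin Z_\beta$, let $q(v)=\Pr[v\in R\mid W=\beta]$. Given $W=\beta$, the sets $B_i,\dots,B_r$ are disjoint subsets of $R$, each with law $\nu_\beta$. So $v$ has load at most $nq(v)/M$. Let $U$ be the set of $v\notin Z_\beta$ with $q(v)>M/n$, and let $\xi=\eta/D$. By \eqref{e:typical} and Hoeffding's inequality for sampling without replacement,
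$$\Pr\big[\,|R\cap U|\geq M|U|/n+\xi M\ \big|\ W=\beta\,\big]\leq Qe^{-2\xi^2M}\leq\xi,$$
where we used that $\log Q=O(b\sqrt M\log M)$ and $M$ is large. Therefore $\sum_{v\in U}(q(v)-M/n)\leq2\xi M$. It follows that the amounts by which the vertex loads exceed one sum to at most $2\xi n\leq2\eta t$.

We can thus make $x'$ a fractional matching by decreasing its weights by at most $2\eta t$ in total. This changes the probability that two independent samples touch by $O(\eta)$. By Lemma~\ref{l:pack}, $G$ has a minor with at most $t$ vertices and at least $(13/20-O(\eta))t^2/2$ edges. The theorem follows by taking $\eta$ small in terms of $\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{t:alpha}}

We remove connected dominating sets, as Duchet and Meyniel~\cite{DM} do, but stop before the number of vertices falls below the number that we still need. When the graph is disconnected we use several of its components, and not just the best one. We use Tur\'an's theorem in the following form: an $m$-vertex graph with independence number at most $\alpha$ has at least $\frac m2\left(\frac m\alpha-1\right)$ edges.

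\begin{proof}[Proof of Theorem~\ref{t:alpha}]
Let $f(m,\rho)$ denote the expression \eqref{e:turan}, and let $\alpha=\alpha(G)$. We use induction on $n$. We may assume that $m\geq1$ and $\rho>3$, as otherwise $f(m,\rho)\leq0$.

Suppose first that $G$ is connected. Then $G$ has a connected dominating set $X$ with $|X|\leq2\alpha-1$. To see this, start with one vertex, and repeatedly add a vertex at distance two from the current set together with a neighbour joining it to that set. The first vertex and the vertices added at distance two form an independent set.

If $n-|X|<m-1$, then $m/\alpha\geq\rho-2$, and by Tur\'an's theorem any $m$ vertices induce at least $m(\rho-3)/2$ edges. Otherwise, since $n-|X|\geq(\rho-2)\,\alpha(G\setminus X)$, the inductive hypothesis gives a minor of $G\setminus X$ with $m-1$ vertices and at least $f(m-1,\rho-2)$ edges. Adding $X$ as a branch set, we obtain an $m$-vertex minor with at least
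$$(m-1)+f(m-1,\rho-2)=f(m,\rho)+1$$
edges.

Now suppose that $G$ is disconnected, with components $G_1,G_2,\dots$. Let $n_i=|V(G_i)|$ and $\rho_i=n_i/\alpha(G_i)$, numbered so that $\rho_1\geq\rho_2\geq\cdots$. Let $q$ be minimum with $n_1+\dots+n_q\geq m$. Put $m'=m-\sum_{i<q}n_i$ and $\rho'=\min(\rho,\rho_q)$. We claim that
\begin{equation}\label{e:average}
\sum_{i<q}n_i\rho_i+m'\rho'\geq m\rho.
\end{equation}
This is clear if $\rho_q\geq\rho$. Otherwise, give every vertex of $G_i$ the value $\rho_i$. The left side of \eqref{e:average} is then the sum of the $m$ largest values. By the Cauchy--Schwarz inequality, the average of all the values is
$$\frac1n\sum_i\frac{n_i^2}{\alpha(G_i)}\geq\frac n\alpha\geq\rho,$$
and \eqref{e:average} follows.

Take all of $G_1,\dots,G_{q-1}$, together with the $m'$-vertex minor of $G_q$ given by the inductive hypothesis for $\rho'$. By Tur\'an's theorem and \eqref{e:average}, the resulting $m$-vertex minor has at least
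$$\sum_{i<q}\frac{n_i(\rho_i-1)}{2}+\frac{m'(\rho'-3)}{2}-\frac{\rho'^2}{8}\geq f(m,\rho)$$
edges. This completes the induction. The last assertion of the theorem follows by taking $m=t$ and $\rho=t-1$.
\end{proof}

\end{document}
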